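\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
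\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Du Bois compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Du Bois variety of dimension at least three need not have a
Du Bois compactification, and obtain similar results for $F$-pure and
$F$-injective threefolds.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Fix a class of singularities. The {\em compactification problem} asks whether
every variety $U$ in this class is a dense open subset of a proper variety in
the same class. Nagata's theorem provides some compactification $X$, with no
control along $X\setminus U$. One then looks for a proper birational morphism
$X'\to X$ which removes the unwanted singularities and changes nothing over $U$.

For normal varieties, normalization does this. For smooth varieties in
characteristic zero, it is Hironaka's theorem. Kawasaki~\cite{Kaw00} constructed
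Cohen-Macaulay modifications, and \v{C}esnavi\v{c}ius~\cite{Ces21} showed that they
can be chosen to preserve the Cohen-Macaulay locus. Hacon and Xu~\cite{HX13}
proved that a quasi-projective log canonical pair has a log canonical
compactification.

Du Bois singularities were introduced by Steenbrink~\cite{St83}. They are defined
by the condition that $\cO_X\to \DB^0_X$ is a quasi-isomorphism, where $\DB^p_X$
are the graded pieces of the filtered de Rham complex of Du Bois~\cite{DuB81}.
They include rational singularities (Kov\'acs~\cite{Kov99}, Saito~\cite{Sa00}) and
log canonical singularities (Koll\'ar-Kov\'acs~\cite{KK10}). Their main property,
the surjectivity of
$$
H^q(X,\C)\to H^q(X,\cO_X),
$$
comes from Hodge theory and requires $X$ to be proper. Local theorems are
therefore often proved on a compactification, and the proofs have to allow
arbitrary singularities at the boundary (see~\cite[Theorem 3.3]{KS16} and the
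introduction of~\cite{Kov25}).

A Du Bois variety with isolated singularities has a Du Bois compactification, by
resolution. So does a normal Gorenstein quasi-projective one, since it is log
canonical~\cite{Kov99}. To our knowledge the general case was undecided. We
determine the dimensions in which the answer is positive.

\begin{thm}\label{main}
Every complex Du Bois variety of dimension at most two has a Du Bois
compactification. For every $n\ge 3$, there is a normal quasi-projective complex
Du Bois variety $U$ of dimension $n$ such that
$$
h^1(\DB^0_X)\ne 0
$$
for every compactification $X$ of $U$. In particular, $X$ is not Du Bois.
For $n=3$, one can choose $U$ to be Cohen-Macaulay.
\end{thm}

Here $X$ is not assumed normal or projective. Our examples satisfy
$h^i(\DB^p_U)=0$ for all $i>0$ and all $p$. So the problem has a negative answer for
the pre-$m$-Du Bois singularities of Shen, Venkatesh and Vo~\cite{SVV23} as well,
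for every $m\ge 0$. The Du Bois analogues of Macaulayfication and of stable
reduction also fail (Corollaries~\ref{nomod} and~\ref{nolim}).

In positive characteristic, $F$-pure and $F$-injective singularities correspond to
log canonical and Du Bois singularities. Here even the analogue of the theorem of
Hacon and Xu is false.

\begin{thm}\label{mainp}
Over every algebraically closed field of characteristic $p>0$, there exist
\begin{itemize}
\item[1)] a normal quasi-projective threefold with $F$-pure hypersurface
singularities which has no $F$-pure compactification;
\item[2)] a normal quasi-projective Cohen-Macaulay $F$-injective threefold which
has no normal $F$-injective compactification.
\end{itemize}
\end{thm}

The examples are families of projective cones over polarized curves $(S_t,L_t)$,
with the fiber at $t=0$ removed. In Theorem~\ref{main}, the group $H^1(S_t,L_t)$ is
zero for $t\ne 0$ and non-zero for $t=0$, so the obvious way of filling in the
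family is not Du Bois. The difficulty is to exclude all other ways. In fact a jump
of first order can be repaired (Theorem~\ref{sharp}), while a jump of second
order cannot.

Section 1 collects known facts. In Section 2 we prove that on a normal
modification of a Du Bois variety, the first direct image of the structure sheaf
injects into that of the reduced exceptional locus. In Section 3 we attach to any
filling of a family of cones a modification with fibers of dimension at most one.
For this morphism $R^1$ is right exact, which lets us recover the cohomology of
$L$. Section 4 combines the two results and contains the examples. Surfaces are
treated in Section 5, and positive characteristic in Section 6. Section 7 records
the cases our method leaves open.


\section{Preliminaries}

\subsection{Conventions}

The base field $k$ is algebraically closed. A {\em variety} is an integral
separated $k$-scheme of finite type. A {\em compactification} of $U$ is a proper
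variety containing $U$ as a dense open subset. Closed subsets carry the reduced
structure, and $h^i$ denotes the $i$-th cohomology sheaf of a complex.

\subsection{The Du Bois complex}

Let $k=\C$, and let $X$ be a reduced separated scheme of finite type. The
complexes $\DB^p_X$ have coherent cohomology, in degrees $\ge 0$. They are
functorial, compatible with \'etale maps, and equal to $\Omega^p_X$ if $X$ is
smooth. We use the following results.

\begin{itemize}
\item[(D1)] \cite[4.11]{DuB81} Let $g\colon Y\to X$ be proper, and an isomorphism
over the complement of a closed subset $\Sigma$. Put $\Sigma'=g^{-1}(\Sigma)$. The
pullback maps give an exact triangle
$$
\DB^p_X\to \DB^p_\Sigma\oplus Rg_*\DB^p_Y\to Rg_*\DB^p_{\Sigma'}\stackrel{+1}{\to}.
$$
\item[(D2)] \cite[5.2]{Sa00} Let $\nu\colon X^{sn}\to X$ be the seminormalization.
Then $\DB^0_X\simeq \nu_*\DB^0_{X^{sn}}$ and $h^0(\DB^0_X)=\nu_*\cO_{X^{sn}}$.
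\item[(D3)] \cite[Section 2]{Kov99} Rational singularities are Du Bois. If $Y$ is
Du Bois and $g\colon Y\to X$ is a morphism such that $\cO_X\to Rg_*\cO_Y$ has a
left inverse, then $X$ is Du Bois.
\item[(D4)] \cite[Theorem 4.1]{KS16} If a reduced effective Cartier divisor
$H\subset X$ is Du Bois, then $X$ is Du Bois near $H$.
\end{itemize}

\begin{lem}\label{glue}
In (D1), suppose that $g$ is finite, that $Y,\Sigma,\Sigma'$ are smooth, and that
$0\to \cO_X\to \cO_\Sigma\oplus g_*\cO_Y\to g_*\cO_{\Sigma'}\to 0$ is exact. Then
$X$ is Du Bois.
\end{lem}

\begin{proof}
The sequence maps to the triangle (D1) for $p=0$, and two of the three maps are
quasi-isomorphisms.
\end{proof}

\subsection{Frobenius}\label{frob}

Let $k$ have characteristic $p>0$, and let $F$ be the absolute Frobenius. A
{\em splitting} of $X$ is a left inverse $\varphi$ of $\cO_X\to F_*\cO_X$. A
variety is {\em $F$-pure} if it has splittings locally. It is {\em $F$-injective}
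if $F$ acts injectively on $H^i_x(\cO_{X,x})$ for all $i$ and all points $x$. It
suffices to check closed points. Fedder~\cite[1.12, 3.4]{Fed83} proved:

\begin{itemize}
\item[(F1)] Let $(R,\mathfrak m)$ be a regular local ring and
$0\ne G\in\mathfrak m$. Then $R/(G)$ is $F$-pure if and only if
$G^{p-1}\notin \mathfrak m^{[p]}$.
\item[(F2)] Let $(R,\mathfrak m)$ be Cohen-Macaulay and $t\in\mathfrak m$ a
non-zero divisor. If $R/(t)$ is $F$-injective, so is $R$.
\end{itemize}

A splitting of a variety extends to its function field. By duality, it determines
a divisor $A_Z\sim (1-p)K_Z$ on every normal birational model $Z$, compatibly with
pushforward. It is a splitting of $Z$ if and only if $A_Z\ge 0$. In that case, if
$E$ is a prime divisor with $\mult_E A_Z\ge p-1$, then
$\varphi(F_*\cI_E)\subseteq \cI_E$, so $\varphi$ induces a splitting of $E$
(see~\cite[Section 1.3]{BK05}).

\begin{lem}[{\cite[1.2.E]{BK05}}]\label{norm}
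The normalization of an $F$-pure variety is $F$-pure.
\end{lem}

\begin{proof}
Let $\varphi$ be a splitting of a domain $R$, with normalization $\bar R$ and
conductor $\mathfrak c$. For $a\in \bar R$ and $c\in \mathfrak c$, we have
$a\varphi(c)=\varphi(a^pc)\in R$. Hence $\varphi(\mathfrak c)\subseteq \mathfrak c$.
Then $c\varphi(a)=\varphi(c^pa)\in \mathfrak c$. So
$\varphi(a)\mathfrak c\subseteq \mathfrak c$, and $\varphi(a)$ is integral over $R$.
\end{proof}


\section{Injectivity for modifications}

Let $k=\C$. We first obtain an injection from Hodge theory, and then descend it
to structure sheaves through an edge map which is injective in degree one. This
way of descending injectivity is used by
Ambro~\cite[Lemma 1.2, Theorem 5.1]{Amb14}.

\begin{thm}\label{inj}
Let $X$ be a variety with $h^1(\DB^0_X)=0$. Let $g\colon Y\to X$ be a proper
birational morphism from a normal variety, which is an isomorphism over the
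complement of a closed subset $\Sigma$. Put $\Sigma'=g^{-1}(\Sigma)$. Then
$$
R^1g_*\cO_Y\to R^1g_*\cO_{\Sigma'}
$$
is injective.
\end{thm}

\begin{proof}
By functoriality, the following square commutes:
\[
\xymatrix{
R^1g_*\DB^0_Y \ar[r]^{b} & R^1g_*\DB^0_{\Sigma'} \\
R^1g_*\cO_Y \ar[r] \ar[u]^{a} & R^1g_*\cO_{\Sigma'} \ar[u]
}
\]
By (D1), the kernel of
$h^1(\DB^0_\Sigma)\oplus R^1g_*\DB^0_Y\to R^1g_*\DB^0_{\Sigma'}$ is a quotient of
$h^1(\DB^0_X)=0$. Hence $b$ is injective. Let $Q$ be the cone of
$\cO_Y\to \DB^0_Y$. As $Y$ is normal, (D2) shows that $Q$ has cohomology only in
degrees $\ge 1$. Hence $R^0g_*Q=0$, and $a$ is injective. The injection $b\circ a$
factors through the bottom arrow, which is therefore injective.
\end{proof}


\section{Families of cones}

In this section the characteristic is arbitrary. Let $T$ be a smooth curve,
$0\in T$ a closed point and $t$ a local parameter at $0$. Put
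$T^\circ=T\setminus\{0\}$. For a scheme over $T$, the superscript $\circ$ denotes
the part over $T^\circ$. In statements local over $0$ we shrink $T$, so that it is
affine and $t$ generates the ideal of $0$.

\subsection{The construction}

Let $f\colon S\to T$ be a smooth projective family of connected curves, $L$ an
$f$-ample invertible sheaf, and $r\ge 1$. Define
$$
W=\Proj_S \Sym(\cO_S\oplus L^{\oplus r}),\qquad
N=\Proj_T\bigoplus_{m\ge 0}f_*\Sym^m(\cO_S\oplus L^{\oplus r}).
$$
The smooth variety $W$ contains the vector bundle $\Spec_S\Sym(L^{\oplus r})$ as an
open subset. We identify $S$ with the zero section. Its conormal bundle is
$L^{\oplus r}$.

The sheaf $\cO_W(1)$ is semiample over $T$, and defines a contraction
$q\colon W\to N$. It is relatively ample on the divisor at infinity, so a
contracted curve lies in the vector bundle. Since $L$ is $f$-ample, the contracted
curves are exactly the fibers of $f$ in the zero section. Thus $N$ is normal of
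dimension $r+2$, the image $q(S)$ is a section of $N\to T$, and $q$ is an
isomorphism over its complement. Set
$$
U=N^\circ.
$$
This variety is projective over $T^\circ$. We will often assume
\begin{equation}\label{van}
H^1(S_s,L_s^m)=0\quad\text{for all } s\in T^\circ \text{ and } m\ge 1.
\tag{$*$}
\end{equation}
In this case the construction commutes with base change over $T^\circ$. If
moreover $r=1$, the fibers of $U\to T^\circ$ are normal surfaces, the projective
cones over $(S_s,L_s)$. Hence $U$ is Cohen-Macaulay.

\begin{lem}\label{UDB}
Let $k=\C$ and assume~\eqref{van}. Then $U$ and the closed fibers of
$U\to T^\circ$ are Du Bois. Moreover, $h^i(\DB^p_U)=0$ for all $i>0$ and all $p$.
\end{lem}

\begin{proof}
We work over $T^\circ$, near $q(S)$. Let $\cK^p=\Ker(\Omega^p_W\to \Omega^p_S)$.
From (D1) we get an exact triangle
$$
Rq_*\cK^p\to \DB^p_U\to \Omega^p_{q(S)}\stackrel{+1}{\to}.
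$$
Restrict $\cK^p$ to the vector bundle and push it forward to $S$. The result is
graded, with weights $m\ge 1$. Its part of weight $m$ is an iterated extension of
sheaves $\Omega^j_S\otimes L^m$. On $S_s$, these are extensions of $L_s^m$ and
$\omega_{S_s}\otimes L_s^m$, which have no $H^1$. Hence $R^iq_*\cK^p=0$ for $i>0$,
and so $h^i(\DB^p_U)=0$. As $U$ is normal, it is Du Bois by (D2). The same
argument applies to a fiber.
\end{proof}

\begin{exmp}\label{ex}
Let $C$ be a smooth projective curve of genus two, and $o,o'\in C$ points with
$o+o'\sim K_C$. Let $\tau\colon T\to C$ be a morphism such that
$\tau^{-1}(o)=\{0\}$ as a set. Put $S=C\times T$ and
$$
L=\cO_S(\operatorname{graph}(\tau)+\{o'\}\times T).
$$
Then $L_s=\cO_C(\tau(s)+o')$ has degree two, and it is isomorphic to $\omega_C$
only for $s=0$. So~\eqref{van} holds.

Suppose $\tau$ is ramified at $0$. Then $\tau$ is constant on $\Spec k[t]/(t^2)$,
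so over this subscheme $L$ is the pullback of $\omega_C$. The top direct image
commutes with base change, hence $R^1f_*L\otimes k[t]/(t^2)\simeq k[t]/(t^2)$. In
particular,
$$
t\cdot R^1f_*L\ne 0.
$$
\end{exmp}

\subsection{Models}

\begin{defn}
A {\em model} of $U$ is a variety $X$ with a proper morphism $X\to T$ and an
isomorphism $X^\circ\simeq U$ over $T^\circ$.
\end{defn}

\begin{lem}\label{comp}
Let $X$ be a compactification of $U$.
\begin{itemize}
\item[1)] If $X$ is normal, then some open subset of $X$ is a model.
\item[2)] If $k=\C$, $T$ is projective and $X$ is seminormal, then $X$ is a model.
\end{itemize}
\end{lem}

\begin{proof}
Let $\bar T$ be the smooth completion of $T$, and $G\subset X\times \bar T$ the
closure of the graph of $U\to \bar T$. The projection $G\to X$ is an isomorphism
over $U$. Since $U\to T^\circ$ is proper, its graph is closed in
$X\times T^\circ$. So $G^\circ=U$, and the fibers of $G\to X$ over $X\setminus U$
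lie in the finite set $\bar T\setminus T^\circ$. Thus $G\to X$ is finite and
birational, and in case 2) it is also bijective. In both cases it is an
isomorphism, and $G\times_{\bar T}T$ is a model.
\end{proof}

Let $X$ be a model. The projection $W\to S$ induces a rational map
$X\dashrightarrow S$. Let $Y$ be the normalization of the closure of its graph in
$X\times_TS$, with projection
$$
g\colon Y\to X.
$$
The morphism $W^\circ\to U\times_T S$ is proper and injective, and birational onto
its image. So $Y^\circ=W^\circ$, and $g=q$ over $T^\circ$. Let $E\subset Y$ be the
closure of $S^\circ$, and put $\Gamma=g(E)$.

\begin{lem}\label{graph}
For every model $X$, the following hold.
\begin{itemize}
\item[1)] The fibers of $g$ have dimension at most one.
\item[2)] The projections $\Gamma\to T$ and $E\to S$ are isomorphisms.
\item[3)] $R^1g_*\cI_E\to R^1g_*\cO_Y$ is injective.
\item[4)] There is an $\cO_T$-linear surjection $R^1g_*\cI_E\to R^1f_*L$ over a
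neighborhood of $0$. Here $R^1f_*L$ is viewed as a sheaf on $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
1) This holds because $Y\to X\times_TS$ is finite.

2) The morphism $\Gamma\to T$ is proper and birational, and $T$ is a smooth curve.
So it is an isomorphism. Then $E\to \Gamma\times_TS=S$ is finite and birational,
and $S$ is smooth. So it is an isomorphism too.

3) By 2), $g_*\cO_E=\cO_\Gamma$, which is a quotient of $\cO_X$. Hence
$g_*\cO_Y\to g_*\cO_E$ is surjective.

4) The sheaf $\cI_E/\cI_E^2$ is coherent on $E=S$, and equals $L^{\oplus r}$ on
$S^\circ$. Projection to the first summand maps it onto a coherent subsheaf
$\cM\subset L[t^{-1}]$, which equals $L$ on $S^\circ$. Let $a$ be the largest
integer with $\cM\subseteq t^aL$. The fiber $S_0$ is integral, so $\cM=t^aL$ at its
generic point. Thus $t^aL/\cM$ has finite support, and
$$
R^1f_*\cM\to R^1f_*(t^aL)\simeq R^1f_*L
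$$
is surjective. By 1), $R^2g_*$ vanishes on coherent sheaves. Hence the surjection
$\cI_E\to \cM$ induces a surjection $R^1g_*\cI_E\to R^1f_*\cM$.
\end{proof}


\section{Du Bois models}

Let $k=\C$, and keep the notation of Section 3.

\begin{thm}\label{obs}
If $U$ has a model $X$ with $h^1(\DB^0_X)=0$, then $t$ annihilates $R^1f_*L$
near $0$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the union of $\Gamma$ and the fiber of $X$ over $0$. The morphism
$g$ is an isomorphism over $X\setminus \Sigma$. The preimage $\Sigma'$ is the union
of $E$ and the zero set of $t$. Therefore
$$
t\,\cI_E\subseteq \cI_{\Sigma'}.
$$
Let $\gamma$ be a local section of $R^1g_*\cI_E$. By the inclusion above, the image
of $t\gamma$ under
$$
R^1g_*\cI_E\to R^1g_*\cO_Y\to R^1g_*\cO_{\Sigma'}
$$
is zero. The first map is injective by Lemma~\ref{graph}.3), and the second by
Theorem~\ref{inj}. So $t$ annihilates $R^1g_*\cI_E$. By Lemma~\ref{graph}.4), it
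annihilates $R^1f_*L$.
\end{proof}

The next theorem shows that the conclusion cannot be improved to $R^1f_*L=0$.
The existence part is not needed for Theorem~\ref{main}.

\begin{thm}\label{sharp}
In Example~\ref{ex}, with $r=1$, the variety $U$ has a Du Bois model if and only
if $\tau$ is unramified at $0$.
\end{thm}

\begin{proof}
Necessity follows from Theorem~\ref{obs} and Example~\ref{ex}. Suppose $\tau$ is
unramified at $0$. A model over a neighborhood of $0$ can be glued to $U$, so we
may shrink $T$.

{\em Step 1: a section which does not lift.} The deformation $L$ of $\omega_C$ has
a class $\xi\in H^1(C,\cO_C)$. It is non-zero, since the Abel-Jacobi map is an
immersion. By Serre duality, a general $\sigma\in H^0(C,\omega_C)$ satisfies
$\xi\cup\sigma\ne 0$. It has two simple zeros $P_1,P_2$. Let
$\delta\colon H^0(C,\omega_C)\to H^1(S,tL)$ be the connecting map. The module
$H^1(S,tL)$ is supported at $0$. Its fiber there is $H^1(C,\omega_C)=\C$, in which
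$\delta(\sigma)$ has image $\pm\xi\cup\sigma$. So $\delta(\sigma)$ generates this
module. Since $t\delta(\sigma)=0$, we get
$$
H^1(S,tL)=\C\,\delta(\sigma).
$$

{\em Step 2: a smaller cone.} Let $\mathfrak p$ be the ideal sheaf of
$\{P_1,P_2\}\times T$. Put
$$
\cJ_m=\sum_{a,b\ge 0,\ a+2b\ge m}\mathfrak p^at^b,\qquad
\cA=\bigoplus_{m\ge 0}\cJ_mL^m,\qquad R=H^0(S,\cA).
$$
Let $W'=\Spec_S\cA$ and $X'=\Spec R$, with the natural map $\pi\colon W'\to X'$.
\'Etale locally, $W'$ is a normal toric variety. Hence it is Du Bois, by (D3).

We have $H^1(S,L^m)=0$ for $m\ge 2$, and $L^2$ is globally generated. So $\sigma^2$
lifts to a section of $L^2$. This lift and $tH^0(S,L^2)$ generate
$\cJ_2L^2=(\mathfrak p^2,t)L^2$. Since $\cJ_{2m}=\cJ_2^m$, finitely many of these
sections define a finite morphism $W'\to S\times \bA^l$. It follows that $R$ is
finitely generated, $X'$ is normal, and $\pi$ is proper with connected fibers.

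Let $\Sigma'\subset W'$ be defined by the ideal
$$
\cI=tL\oplus\bigoplus_{m\ge 2}t\cJ_{m-2}L^m.
$$
Then $\cA/\cI=\cO_S\oplus\bigoplus_{m\ge 1}\cO_C\,\sigma^m$. Thus $\Sigma'$ consists
of $S$ and $C\times \bA^1$, glued along $C\times\{0\}$. It is Du Bois by
Lemma~\ref{glue}. As a set, $\Sigma'$ is cut out by the elements $t\lambda\in R_2$,
for $\lambda\in H^0(S,L^2)$. Let $\Sigma\subset X'$ be their zero set. The open set
$\{t\lambda\ne 0\}\subset W'$ is affine, because it is a principal open subset of
the preimage of the affine set $\{\lambda\ne 0\}\subset S$. Hence $\pi$ is an
isomorphism over $X'\setminus \Sigma$.

{\em Step 3: $X'$ is Du Bois.} The scheme $\Spec H^0(\Sigma',\cO_{\Sigma'})$ is a
nodal curve. Its map to $\Sigma$ is finite and bijective, since $\pi$ has connected
fibers. By (D2), $\DB^0_\Sigma\simeq \pi_*\cO_{\Sigma'}$. Quasi-coherent sheaves on
$W'$ have no cohomology in degrees $\ge 2$, as $W'$ is affine over $S$. So (D1)
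gives $h^i(\DB^0_{X'})=0$ for $i\ge 2$, and identifies $h^1(\DB^0_{X'})$ with the
image of
$$
H^1(S,\cI)\to H^1(S,\cA).
$$
We check in each weight $m$ that this image is zero. For $m=1$, it follows from
Step 1, because $\sigma$ is a section of $\cA/\cI$. For $m\ge 2$, filter
$\cJ_{m-2}L^m$ by its intersections with $t^bL^m$, for $b\ge 0$. The $b$-th
quotient is isomorphic to $\omega_C^{\min(m,2b+2)}$, and for large $b$ the
intersection is $t^bL^m$. None of these sheaves has $H^1$. So $h^1(\DB^0_{X'})=0$.
Being normal, $X'$ is Du Bois.

{\em Step 4: the model.} Let $X=\Proj R[z]$, where $z$ has degree one. Since
$\cJ_m=\cO_S$ over $T^\circ$, this is a model of $U$. The ring $R[z]$ is Du Bois,
and the rings of the standard affine charts of $X$ are direct summands of its
localizations. By (D3), $X$ is Du Bois.
\end{proof}

\subsection{Applications}

The group $\pi_1(C\setminus\{o\})$ is free on generators $a_1,b_1,a_2,b_2$, and
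$[a_1,b_1][a_2,b_2]$ is a loop around $o$. Send $a_1,b_1$ to two distinct
transpositions of three letters, and $a_2,b_2$ to the identity. The loop goes to a
$3$-cycle. We obtain a connected triple cover $\tau\colon T\to C$, totally ramified
over $o$ and \'etale elsewhere. Fix $n\ge 3$, and let $U\subset N$ be given by
Example~\ref{ex} for this $\tau$ and $r=n-2$.

\begin{thm}\label{nocomp}
The variety $U$ is normal, quasi-projective and Du Bois, of dimension $n$. It is
Cohen-Macaulay if $n=3$. Every compactification $X$ of $U$ satisfies
$h^1(\DB^0_X)\ne 0$.
\end{thm}

\begin{proof}
The properties of $U$ were proved in Section 3. By (D2), we may replace $X$ by its
seminormalization. As $T$ is projective, $X$ is then a model, by
Lemma~\ref{comp}.2). Since $\tau$ is ramified at $0$, we have
$t\cdot R^1f_*L\ne 0$. Now apply Theorem~\ref{obs}.
\end{proof}

\begin{cor}\label{nomod}
The normal projective variety $N$ is Du Bois outside one point $x$. There is no
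proper birational morphism from a Du Bois variety to $N$ which is an isomorphism
over $N\setminus\{x\}$.
\end{cor}

\begin{proof}
Let $x$ be the point of $q(S)$ over $0$. Then $N\setminus\{x\}$ is covered by $U$
and the smooth locus. The source of such a morphism would be a Du Bois
compactification of $U$.
\end{proof}

\begin{cor}\label{nolim}
Let $n=3$, so that $U\to T^\circ$ is a flat family of normal projective Du Bois
surfaces. Let $T'\to T$ be a morphism from a smooth curve, with a single point $0'$
over $0$. Then $U\times_TT'$ does not extend to a flat proper family over $T'$ whose
fiber at $0'$ is reduced and Du Bois.
\end{cor}

\begin{proof}
The variety $U\times_TT'$ is given by Example~\ref{ex} for the composition
$T'\to C$, which is ramified at $0'$. By flatness, an extension is integral, so it
is a model. It would be Du Bois, by Lemma~\ref{UDB} and (D4). This contradicts
Theorem~\ref{obs}.
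\end{proof}

\begin{rem}
Let $n=3$, and let $U_1$ be given by Example~\ref{ex} for the identity of $C$. By
Theorem~\ref{sharp}, $U_1$ has a Du Bois compactification. Our $U$ is an \'etale
triple cover of $U_1$. So the existence of a Du Bois compactification is not
inherited by finite \'etale covers.
\end{rem}


\section{Surfaces}

Let $k=\C$. The following theorem, applied to a Nagata compactification, gives the
first assertion of Theorem~\ref{main}. The remaining assertions are
Theorem~\ref{nocomp}.

\begin{thm}
Let $X$ be a variety of dimension at most two. There is a proper birational
morphism $X'\to X$ from a Du Bois variety, which is an isomorphism over the
Du Bois locus of $X$.
\end{thm}

\begin{proof}
By (D2), we may suppose that $X$ is seminormal. Let $\nu\colon \bar X\to X$ be the
normalization, and $D\subset X$, $\bar D\subset \bar X$ the conductor subschemes.
They are reduced~\cite[Lemma 1.3]{Tr70}, and $X$ is the pushout of
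$D\leftarrow \bar D\to \bar X$. The schemes $\bar X,\bar D,D$ have finitely many
singular points. By Lemma~\ref{glue}, the non-Du Bois locus $Z$ of $X$ is finite.

Choose a projective birational morphism $Y\to \bar X$, an isomorphism away from
$\nu^{-1}(Z)$, such that $Y$ and the closure $D_Y\subset Y$ of
$\bar D\setminus \nu^{-1}(Z)$ are smooth at all points over $Z$. Let $D'$ be the
closure of $D\setminus Z$, normalized at the points of $Z$. The map $D_Y\to X$
lifts to a finite surjection $D_Y\to D'$.

Over an affine open subset of $X$, both $Y$ and $D'$ are quasi-projective. So the
pushout $X'$ of $D'\leftarrow D_Y\to Y$ exists as a scheme over $X$, the map
$Y\to X'$ is finite and surjective, and it is an isomorphism outside
$D'$~\cite[Th\'eor\`eme 5.4]{Fer03}. Hence $X'$ is a variety, proper over $X$. It
coincides with $X$ over $X\setminus Z$. At the points over $Z$ it is Du Bois, by
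Lemma~\ref{glue}.
\end{proof}


\section{Positive characteristic}

Let $k$ have characteristic $p>0$. We use the notation of Section 3, with $r=1$.

\subsection{$F$-pure models}

Let $T$ be affine, and let $S\subset \bP^2\times T$ be a family of smooth cubics
$G(x,y,z)=0$. Put $L=\cO_S(1)$. Then $N$ is the hypersurface $G=0$ in
$\bP^3\times T$. The {\em Hasse invariant} $h\in \cO(T)$ is the coefficient of
$(xyz)^{p-1}$ in $G^{p-1}$. The sheaf $R^1f_*\cO_S$ has a generator $e$ with
$F(e)=he$ (see the proof of~\cite[IV.4.21]{Ha77}). The role of $h$ in the
singularities of $N$ is known: it defines the $F$-different on the curve of
vertices (see Das-Schwede~\cite[Example 3.2]{DS15}). We show that it governs all
models of $U$.

\begin{thm}\label{fpure}
Suppose $h$ has no zeros on $T^\circ$. Then $U$ is $F$-pure. It has an $F$-pure
model if and only if $\ord_0(h)<p$.
\end{thm}

\begin{proof}
By (F1), $N$ is $F$-pure at the vertex over a closed point $s$ whenever
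$\ord_s(h)<p$. Away from the vertices, $N$ is smooth. This proves the first claim
and the sufficiency.

Let $X$ be an $F$-pure model. By Lemma~\ref{norm}, we may suppose $X$ normal. Let
$V\subset X$ be a neighborhood of the point of $\Gamma$ over $0$, with a splitting
$\varphi$. We show that $\varphi$ extends to $g^{-1}(V)$, and then restricts to $E$.

Let $D$ be a $g$-exceptional prime divisor which meets $g^{-1}(V)$. By
Lemma~\ref{graph}.1), $g(D)$ is a curve. Let $\eta$ be its generic point, and
$\mu\colon M\to \Spec\cO_{X,\eta}$ the minimal resolution. Then $K_M$ is
$\mu$-nef~\cite[Theorem 2.25]{Ko13}.

We claim that $D$ corresponds to a $\mu$-exceptional curve. Otherwise its center on
$M$ is a closed point, and $D$ is extracted by a sequence of blow-ups of regular
closed points. Then $k(D)$ is the function field of $\bP^1_\kappa$, for a finite
extension $\kappa$ of $k(\eta)$. On the other hand, $D\to g(D)\times_TS$ is finite.
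So $\bP^1_\kappa$ dominates $\eta\times_TS$, a smooth curve of genus one. This is
impossible, and the claim follows.

Let $A_M\sim(1-p)K_M$ be the divisor of $\varphi$, as in Section~\ref{frob}. Then
$-A_M$ is $\mu$-nef and $\mu_*A_M\ge 0$. The intersection matrix of the exceptional
curves is negative definite, so $A_M\ge 0$. In particular, the coefficient along
$D$ is non-negative. This holds for every $D$, so $\varphi$ is a splitting of
$g^{-1}(V)$.

Now take $D=E$. Then $\mu$ is the blow-up of the vertex of a cubic cone. Its only
exceptional curve $E_\eta$ satisfies $E_\eta^2=-3$ and $K_M\cdot E_\eta=3$. Write
$A_M=aE_\eta+A'$, where $A'\ge 0$ does not contain $E_\eta$. Then
$$
-3(p-1)=A_M\cdot E_\eta\ge -3a.
$$
So $a\ge p-1$, and $\varphi$ induces a splitting of $E\cap g^{-1}(V)$. By
Lemma~\ref{graph}.2), after shrinking $T$ this is a splitting of $S$.

Applying $R^1f_*$, we find an $\cO_T$-linear left inverse $\psi$ of
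$R^1f_*\cO_S\to F_*R^1f_*\cO_S$. If $h=t^ph'$ with $h'$ regular, then
$$
e=\psi(t^ph'e)=t\,\psi(h'e).
$$
This is impossible, as $e$ is a generator. Hence $\ord_0(h)<p$.
\end{proof}

\subsection{$F$-injective models}

The next lemma takes the place of Theorem~\ref{inj}.

\begin{lem}\label{finj}
Let $g\colon Y\to X$ be a projective birational morphism of normal threefolds, with
fibers of dimension at most one. If $X$ is $F$-injective, then $F$ acts injectively
on $R^1g_*\cO_Y$.
\end{lem}

\begin{proof}
The kernel $\cK$ of $F$ is a coherent submodule. Suppose it is non-zero, and let
$\eta$ be a generic point of its support. The ring $R=\cO_{X,\eta}$ has dimension
two or three. Let $Y_R$ be the base change of $Y$, and $Y^*\subset Y_R$ the
complement of the closed fiber. The map
$$
H^1(Y_R,\cO)\to H^1(Y^*,\cO)
$$
is injective. If $\dim R=3$, this is because $Y$ is normal and the closed fiber has
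codimension at least two. If $\dim R=2$, it is Lipman's theorem that on a normal
projective modification of $\Spec R$, the group $H^1$ of the structure sheaf with
supports in the closed fiber is zero~\cite[Theorems 2.3, 2.4]{Li78}.

Let $0\ne \gamma\in \cK_\eta\subseteq H^1(Y_R,\cO)$. It defines the zero section of
$R^1g_*\cO_Y$ on $\Spec R\setminus\{\eta\}$. By the Leray spectral sequence,
$\gamma|_{Y^*}$ lies in the subgroup
$$
H^1(\Spec R\setminus\{\eta\},\cO)=H^2_\eta(R).
$$
It is non-zero and killed by $F$. This contradicts the $F$-injectivity of $R$.
\end{proof}

\begin{thm}\label{obsp}
Assume~\eqref{van}. If $U$ has a normal $F$-injective model, then $t$ annihilates
$R^1f_*L$ near $0$.
\end{thm}

\begin{proof}
By Lemma~\ref{graph}.3), $R^1g_*\cI_E$ is a submodule of $R^1g_*\cO_Y$, and it is
stable under $F$. Over $T^\circ$ it equals $\bigoplus_{m\ge 1}R^1f_*L^m=0$. So it is
killed by a power of $t$. For a local section $\gamma$ and $j\gg 0$, we get
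$$
F^j(t\gamma)=t^{p^j}F^j(\gamma)=0.
$$
By Lemma~\ref{finj}, $t\gamma=0$. We conclude by Lemma~\ref{graph}.4).
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{mainp}]
1) Let $G_0$ and $G_1$ define a supersingular and an ordinary smooth plane cubic.
Put
$$
G=(1-t^p)G_0+t^pG_1.
$$
Then $h$ is a polynomial in $t^p$, with $h(0)=0$ and $h(1)\ne 0$. Choose a
neighborhood $T$ of $0$ in $\bA^1$ over which the cubics are smooth and $h$ has no
other zero. By Theorem~\ref{fpure}, $U$ is $F$-pure and has no $F$-pure model. By
Lemmas~\ref{norm} and~\ref{comp}.1), it has no $F$-pure compactification.

2) In Example~\ref{ex}, let $C$ be ordinary and $\tau$ purely inseparable of degree
$p$. We saw that $U$ is normal and Cohen-Macaulay. We check that it is
$F$-injective. By (F2), it suffices to consider the vertex of the cone over
$(C,L_s)$, for $s\ne 0$. Its only non-zero local cohomology module is
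$\bigoplus_{m\in \Z}H^1(C,L_s^m)$, and $F$ sends weight $m$ to weight $pm$. The
summands with $m>0$ vanish. On weight $0$, $F$ is injective because $C$ is ordinary.
For $m<0$, use the inclusion $F_*\cO_C/\cO_C\subset F_*\omega_C$. It shows that the
kernel of $F$ on $H^1(C,L_s^m)$ is a subquotient of
$H^0(C,\omega_C\otimes L_s^{pm})$. This group is zero, since $2+2pm<0$.

Finally, $\tau$ is ramified at $0$, so $t\cdot R^1f_*L\ne 0$. By
Theorem~\ref{obsp} and Lemma~\ref{comp}.1), $U$ has no normal $F$-injective
compactification.
\end{proof}


\section{Questions}

Our examples are proper over a curve. This forces $t$ to be regular at the relevant
boundary point, and the proof of Theorem~\ref{obs} depends on that.

\begin{question}
Does every affine Du Bois variety have a Du Bois compactification?
\end{question}

The proof of Lemma~\ref{finj} uses the normality of $X$.

\begin{question}
Does the threefold in Theorem~\ref{mainp}.2) have a non-normal $F$-injective
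compactification?
\end{question}

The proof of Theorem~\ref{fpure} uses that the exceptional curves are not rational,
so it says nothing about milder singularities.

\begin{question}
Does every strongly $F$-regular variety have an $F$-pure compactification?
\end{question}


\end{document}
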